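\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Riemannian foliations of Euclidean space]{A short proof that Riemannian foliations of Euclidean space are homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the classification of Riemannian foliations of Euclidean space. Besides the local theory of Riemannian submersions, it uses only convexity and calculus.
\end{abstract}

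\maketitle

\section{Introduction}

A smooth non-singular foliation is \emph{Riemannian} if it is locally given by the fibers of Riemannian submersions; equivalently, nearby leaves stay locally at constant distance. It is \emph{homogeneous} if its leaves are the orbits of a group of isometries. Leaves are connected by convention, but we do not assume them to be closed.

Gromoll--Walschap \cite{GW97,GW01} stated the classification of Riemannian submersions of Euclidean space. Florit--Goertsches--Lytchak--T\"oben \cite{FGLT} showed that all Riemannian foliations of this space come from submersions. The argument in \cite{GW01} had two gaps, which Speran\c ca--Weil \cite{SW} circumvented. Together, the four papers give:

\begin{theoremA}
Every Riemannian foliation of a Euclidean space is homogeneous.
\end{theoremA}

This note proves the theorem without using any result of those papers. We find an affine leaf by taking a leaf whose convex hull has the least dimension. Along that leaf, the integrability tensor gives bounded, divergence-free vector fields with straight integral curves, and a matrix computation shows that they are constant.

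Section \ref{sec:2} describes the earlier proof, says which ideas are borrowed, and collects standard facts. Sections \ref{sec:3} and \ref{sec:4} contain the two halves of the argument.

\section{Earlier proof and standard facts}\label{sec:2}

Let $\cF$ be a Riemannian foliation of $\R^{k+n}$ with $k$-dimensional leaves. We prove the theorem in the explicit form stated for submersions in \cite{GW01}:

\begin{theorem}\label{thm:main}
After a rigid motion of $\R^{k+n}=\R^k\times\R^n$:
\begin{enumerate}
\item $F=\R^k\times\{0\}$ is a leaf;
\item there is a smooth homomorphism $g\colon\R^k\to SO(n)$ such that the leaves are the orbits of the isometric $\R^k$-action
\[
v\cdot(u,z)=(u+v,\,g(v)z).
\]
\end{enumerate}
\end{theorem}

Write $L_p$ for the leaf through $p$. Vectors in $T_pL_p$ are \emph{vertical}, and vectors in $\cH_p=(T_pL_p)^\perp$ are \emph{horizontal}. A horizontal field is \emph{basic} if it is projectable under the local submersions. For horizontal $X,Y$ and vertical $v$, the \emph{integrability tensor} $A_XY$ is the vertical part of $\nabla_XY$, and the \emph{shape operator} $S_Xv$ is the vertical part of $-\nabla_vX$.

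\subsection{The earlier proof}
It has five steps.

\smallskip
\textbf{Step 1:} $\cF$ is given by a global submersion \cite[Theorem 1.7]{FGLT}.

\textbf{Step 2:} The soul of the base is a point, and the fiber $F$ over it is affine. This uses the topology of fibrations \cite{GW97}; Boltner \cite{Bol} gave a geometric proof, valid for equidistant foliations with closed leaves.

\textbf{Step 3:} A study of the fiber volume form shows that certain derivatives of $A$ vanish along $F$ \cite[Lemma 2.4]{GW01}.

\textbf{Step 4:} By Step 3 and O'Neill's equation for $\nabla A$ and $\nabla S$, the field $A_XY$ is a gradient of constant length on $F$, hence parallel \cite{SW}.

\textbf{Step 5:} The homogeneity criterion \cite[Theorem 2.6]{GW97} applies.
\smallskip

Section \ref{sec:3} replaces Steps 1 and 2. As in \cite{GW97,Bol}, the model is the soul construction of Cheeger--Gromoll \cite{CG}. We carry it out on ordinary convex sets, so we need neither a quotient space nor closed leaves.

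Section \ref{sec:4} replaces Steps 3--5. The idea of playing polynomial behavior against boundedness is due to Gromoll--Walschap, and Lemma \ref{lem:kernel} is a counterpart of their Lemma 2.4. Here the polynomial is just $(I+tB)^{-1}$ for a nilpotent matrix $B$. Like Speran\c ca--Weil, we then look at the skew-symmetric part of a derivative, but nilpotency reduces this step to taking a trace.

\subsection{Standard facts}
We use three facts from the local theory of Riemannian submersions; see \cite{ON} and \cite[Chapter 1]{GWbook}. Let $X,Y$ be basic fields along a connected open piece $P$ of a leaf.

\begin{enumerate}[(F1)]
\item For $t\in\R$, the map $h_t(p)=p+tX(p)$ is a local diffeomorphism of $P$ into a leaf, and $h_t(p)\mapsto X(p)$ locally defines a basic field along that leaf. In particular, a line that is horizontal at one point is horizontal everywhere.
\item For $v\in T_pP$ and $x=X(p)$, we have $\nabla_vX=D_xv$, where
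\[
D_x=-S_x-A_x^*\colon T_pL_p\to\R^{k+n}
\]
and $A_x^*$ is the adjoint of $A_x\colon\cH_p\to T_pL_p$.
\item $|A_XY|$ is constant on $P$.
\end{enumerate}

In the domain of one local submersion, (F1) holds because the lines $t\mapsto h_t(p)$ are horizontal lifts of a single geodesic; any compact segment is covered by finitely many such domains. Fact (F3) follows from O'Neill's formula $3|A_XY|^2=\bar R(\bar X,\bar Y,\bar Y,\bar X)$, in which bars refer to a local quotient.

Continuing basic fields along a path from $p$ to $p'$ in a leaf defines a linear isometry $\cH_p\to\cH_{p'}$, $x\mapsto x'$. We call it \emph{transport}. It depends only on the homotopy class of the path, and by (F1),
\begin{equation}\label{eq:transport}
p+x\ \text{ and }\ p'+x'\ \text{ lie on the same leaf.}
\end{equation}
A union of leaves is called \emph{saturated}. The next lemma is well known (see \cite{GWbook}, and \cite{AT,LW} for more general versions of $(ii)$). We prove it to make clear that the leaves need not be closed.

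\begin{lemma}\label{lem:basic}
Let $X$ be basic along $P$.
\begin{enumerate}[$(i)$]
\item The distance to a nonempty saturated set $Z$ is constant on leaves.
\item The eigenvalues of $S_X$, with multiplicities, are constant on $P$.
\item The Hilbert--Schmidt norm $\|D_X\|$ is constant on $P$.
\item If a smooth function $f$ on $\R^{k+n}$ is constant on leaves, so is $\Delta f$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ As in any foliation, the closure $\bar Z$ is saturated. A shortest segment from $p$ to $\bar Z$ is therefore horizontal at its endpoint, hence also at $p$. Now \eqref{eq:transport} gives $d(p',Z)\le d(p,Z)$ for $p'\in L_p$, and equality follows by symmetry.

$(ii)$ Shrinking $P$, identify its normal bundle with $P\times\R^n$ by a frame of basic fields. Let $E(p,x)=p+x$ be the normal exponential map. The nullity of $dE$ at $(p,x)$ equals that of $I-S_x$ at $p$. Fix $(p_0,x_0)$ and a local submersion $\pi$ defining $\cF$ near $E(p_0,x_0)$. By (F1), $dE$ maps $T_pP$ onto $\ker d\pi$. Thus, near $(p_0,x_0)$, the map $\pi\circ E$ is independent of $p$, and so is
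\[
\rank dE=k+\rank d(\pi\circ E).
\]
Hence $\dim\ker(I-tS_X)$ is constant on $P$ for each $t$. As $S_X$ is symmetric, this proves $(ii)$.

$(iii)$ We have $\|D_X\|^2=\tr S_X^2+\sum_j|A_XY_j|^2$ for a local orthonormal basic frame $Y_j$. Apply $(ii)$ and (F3).

$(iv)$ Locally $f=\bar f\circ\pi$. Then $\nabla f$ is basic and $\Delta f=(\Delta\bar f)\circ\pi-\tr S_{\nabla f}$, so $(ii)$ applies.
\end{proof}

\section{Some leaf is affine}\label{sec:3}

We will use the following elementary limit: if $|z_j|\to\infty$ and $z_j/|z_j|\to\xi$, then
\begin{equation}\label{eq:limit}
|z_j-q|-|z_j-p|\to\lr{p-q,\xi}\qquad\text{for all }p,q.
\end{equation}

\begin{lemma}\label{lem:hull}
Let $K$ be the closed convex hull of a leaf $L$. Then:
\begin{enumerate}[$(i)$]
\item $K$ is saturated;
\item some compact subset of $K$ meets every leaf in $K$;
\item the boundary $\partial K$ of $K$ in its affine hull is saturated.
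\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:basic}$(i)$ throughout.

$(i)$ Let $p\notin K$ and $p'\in L_p$. Separating $p$ from $K$ by a hyperplane, we find a unit vector $\eta$ and $\varepsilon>0$ with $d(p+j\eta,L)\ge j+\varepsilon$ for all $j\in\mathbb N$. The leaf through $p+j\eta$ has distance at most $j$ from $p$, hence from $p'$. Its closure therefore contains a point $z_j$ with
\[
|z_j-p'|\le j,\qquad d(z_j,L)\ge j+\varepsilon.
\]
Along a subsequence, \eqref{eq:limit} gives $\lr{p'-q,\xi}\ge\varepsilon$ for all $q\in L$. So $p'\notin K$.

$(ii)$ Place the origin on $L$. If $(ii)$ fails, there are leaves $L_j\subset K$ with $d(0,L_j)\to\infty$. Let $z_j\in\bar L_j$ be nearest to $0$, and assume that $z_j/|z_j|\to\xi$. Then $\xi\in K$, because $K$ is closed and convex. For $q\in L$ we have $|z_j-q|\ge d(q,L_j)=|z_j|$, so \eqref{eq:limit} gives $\lr{q,\xi}\le0$. This inequality extends to all $q\in K$, which is absurd for $q=\xi$.

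$(iii)$ For $q\in K$, consider the normal cone
\[
N_q=\{x: d(q+x,K)=|x|\}=\{x:\lr{x,z-q}\le0\text{ for all }z\in K\}.
\]
It lies in $\cH_q$, since $L_q\subset K$. By \eqref{eq:transport} and the first description, transport from $q$ to $q'$ maps $N_q$ linearly onto $N_{q'}$. By the supporting hyperplane theorem, $q\in\partial K$ exactly when $N_q$ is not a linear subspace.
\end{proof}

\begin{prop}\label{prop:affine}
A leaf whose closed convex hull has the least possible dimension is an affine subspace.
\end{prop}

\begin{proof}
Let $L$ be such a leaf and $K$ its closed convex hull. By minimality,
\begin{equation}\label{eq:full}
\text{no leaf lies in a hyperplane of the affine hull of }K.
\end{equation}

Suppose that $\partial K\ne\emptyset$. The function $d(\cdot,\partial K)$ is concave on $K$. By Lemmas \ref{lem:basic}$(i)$ and \ref{lem:hull}, it is constant on leaves and attains a positive maximum on $K$. The set of maximum points is convex and saturated. It has no interior in the affine hull of $K$, since moving towards a nearest boundary point lowers the function. It therefore lies in a hyperplane, contrary to \eqref{eq:full}. So $\partial K=\emptyset$, and $K$ is an affine subspace.

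Suppose next that $\dim K>k$. Pick $p\in K$ and a unit vector $x\in\cH_p$ tangent to $K$. Write $x_t$ for $x$ regarded as a horizontal vector at $p+tx$. Differentiating (F1), we see that the vertical space at $p+tx$ consists of the vectors $v+tD_xv$ with $v\in T_pL_p$, and that
\[
D_{x_t}(v+tD_xv)=D_xv.
\]
Diagonalizing $S_x$ gives a constant $C\ge0$ with $\lr{S_xv,v}\le C|S_xv|^2\le C|D_xv|^2$ for all $v$. Hence, for $t>0$,
\[
|v+tD_xv|^2=|v|^2-2t\lr{S_xv,v}+t^2|D_xv|^2\ge(t^2-2Ct)\,|D_xv|^2.
\]
It follows that $\|D_{x_t}\|\to0$ as $t\to\infty$.

Transport each of $x_1,x_2,\dots$ along its leaf to a point of the compact set in Lemma \ref{lem:hull}$(ii)$. The vectors remain tangent to $K$ by \eqref{eq:transport}, and the norms $\|D_{x_j}\|$ do not change by Lemma \ref{lem:basic}$(iii)$. A subsequence converges to a unit vector $y\in\cH_q$, $q\in K$, which is tangent to $K$ and has $D_y=0$. By Lemma \ref{lem:basic}$(iii)$ and (F2), the basic continuation of $y$ along any path in $L_q$ is a constant vector. Thus $y$ is normal to $L_q$ everywhere, and $L_q\subset q+y^\perp$. This contradicts \eqref{eq:full}.

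Therefore $\dim K=k$. The leaves in $K$ are then open in $K$, and so $K=L$.
\end{proof}

\section{$A_xy$ is constant along the affine leaf}\label{sec:4}

By Proposition \ref{prop:affine}, we may assume that $F=\R^k\times\{0\}$ is a leaf. Since $F$ is simply connected, transport from the origin defines a smooth map $g\colon\R^k\to SO(n)$ with $g(0)=I$. The basic fields along $F$ are $u\mapsto g(u)\xi$, $\xi\in\R^n$. The graphs
\begin{equation}\label{eq:graphs}
\{(u,g(u)\xi):u\in\R^k\},\qquad\xi\in\R^n,
\end{equation}
partition $\R^{k+n}$, and each is open in a leaf by (F1). So they are the leaves, and it remains to show that $g$ is a homomorphism.

Consider the skew-symmetric matrices $\omega_i=(\partial_ig)g^{-1}$ and $\theta_i=g^{-1}\partial_ig$, for $i=1,\dots,k$. Differentiation gives
\begin{equation}\label{eq:swap}
\partial_j\omega_i=(\partial_i\partial_jg)g^{-1}-\omega_i\omega_j=g(\partial_i\theta_j)g^{-1}.
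\end{equation}
From now on $x,y,z\in\R^n$ denote constant normal fields along $F$, while $X=g\xi$ and $Y=g\eta$ are basic. By (F2), the corresponding vector fields on $F=\R^k$ are
\begin{equation}\label{eq:A}
A_xy=\sum_i\lr{x,\omega_iy}\,e_i,\qquad A_XY=\sum_i\lr{\xi,\theta_i\eta}\,e_i.
\end{equation}

\begin{lemma}\label{lem:straight}
Each field $b=A_xy$ is bounded and satisfies $\dv b=0$ and $\nabla_bb=0$.
\end{lemma}

\begin{proof}
By (F3), each field $a=A_XY$ has constant length. So the $\theta_i$ are bounded, and hence so are $\omega_i=g\theta_ig^{-1}$ and $b$.

The function $f(u,z)=\lr{z,g(u)\eta}$ is constant on the leaves \eqref{eq:graphs}. By Lemma \ref{lem:basic}$(iv)$,
\[
(\Delta f)(u,g(u)\xi)=\lr{\xi,g^{-1}(\Delta g)\eta}=\sum_i\lr{\xi,(\partial_i\theta_i+\theta_i^2)\eta}
\]
does not depend on $u$. Its skew-symmetric part in $(\xi,\eta)$ is $\dv a$, which is therefore constant. Since $a$ is bounded, the divergence theorem on large balls gives $\dv a=0$.

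Now fix $u$, and choose $\xi,\eta$ so that $X(u)=x$ and $Y(u)=y$. At the point $u$ we have $b=a$ and, by \eqref{eq:swap}, $\partial_jb_i=\partial_ia_j$. Hence, at $u$,
\[
\dv b=\dv a=0,\qquad \lr{\nabla_bb,e_i}=\sum_ja_j\,\partial_ia_j=\tfrac12\partial_i|a|^2=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $B=(\partial_jb_i)$ be the Jacobian matrix of $b=A_xy$ at a point $u$. Then $B$ is nilpotent, and it annihilates $(A_xz)(u)$ and $(A_zy)(u)$ for all $z\in\R^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:straight}, the flow of $b$ exists for all time, equals $\Phi_t=\mathrm{id}+tb$, and preserves volume. Thus $\det(I+tB)=1$ for all $t$, so $B$ is nilpotent. Let $B_t$ be the Jacobian matrix of $b$ at $\Phi_t(u)$. Differentiating $b\circ\Phi_t=b$ at $u$ gives $B_t=B(I+tB)^{-1}$.

Let $c$ be either $A_xz$ or $A_zy$. Lemma \ref{lem:straight} applies to $b$, $c$ and $b+c$, so $\nabla_bc=-\nabla_cb$. For $c_t=c(\Phi_t(u))$, this reads $\dot c_t=-B_tc_t$. Consequently $(I+tB)c_t$ has zero derivative, and
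\[
c_t=(I+tB)^{-1}c_0=c_0-tBc_0+t^2B^2c_0-\cdots
\]
is a polynomial in $t$. It is bounded because $c$ is. Hence $Bc_0=0$.
\end{proof}

\begin{prop}\label{prop:constant}
For all $x,y\in\R^n$, the field $A_xy$ is constant on $F$.
\end{prop}

\begin{proof}
Let $B$ be its Jacobian matrix at $u$, and evaluate everything at $u$. By \eqref{eq:swap},
\[
B_{ij}-B_{ji}=\lr{x,(\omega_j\omega_i-\omega_i\omega_j)y}=-\lr{\omega_jx,\omega_iy}-\lr{x,\omega_i\omega_jy}.
\]
In view of \eqref{eq:A}, this says that $(B-B^T)e_j=-A_{\omega_jx}\,y-A_x(\omega_jy)$. Lemma \ref{lem:kernel} now gives $B(B-B^T)=0$. Since $B$ is nilpotent,
\[
\|B\|^2=\tr(BB^T)=\tr(B^2)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item (1) is Proposition \ref{prop:affine}. By Proposition \ref{prop:constant} and \eqref{eq:A}, the matrices $\omega_i$ are constant, and then they commute by \eqref{eq:swap}. From $\partial_ig=\omega_ig$ and $g(0)=I$ we get
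\[
g(u)=\exp(u_1\omega_1+\dots+u_k\omega_k).
\]
Thus $g$ is a homomorphism, and the leaves \eqref{eq:graphs} are the orbits of the action in item (2).
\end{proof}

\end{document}
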